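\documentclass{article}
\usepackage{amssymb,amsmath}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\arabic{section}.\arabic{punct}}
\newcommand{\punct}[1]{\par\smallskip\refstepcounter{punct}{\bf\thepunct. #1}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{\mathop{\mathrm{Aut}}\nolimits}
\newcommand{\Hie}{\mathop{\mathrm{Hier}}\nolimits}
\newcommand{\PGL}{\mathop{\mathrm{PGL}}\nolimits}
\newcommand{\PSL}{\mathop{\mathrm{PSL}}\nolimits}
\def\id{\mathrm{id}}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\frg{\mathfrak g}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\sd{\mathbin{\triangle}}
\def\sm{\smallskip}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\phi{\varphi}
\def\epsilon{\varepsilon}

\begin{document}

\begin{center}
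\bf\Large
On spheromorphisms of the tree of countable valence:\\
the train and sphericity by elementary arguments
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
Let $\T$ be the homogeneous tree of countable valence and $\Hie(\T)$ its group of spheromorphisms. Neretin described the double cosets of $\Hie(\T)$ with respect to stabilizers of finite subtrees, multiplied them by gluing colored graphs, and proved that the resulting category (the train) acts in every unitary representation. We give a short self-contained proof of this theorem. Its only analytic ingredient is the existence of a shortest vector in a closed convex set. We also give short proofs of his theorems that $\Aut(\T)$ is spherical in $\Hie(\T)$ and that continued fractions embed the Thompson group in $\Hie(\T)$. No classification of unitary representations is used.
}

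\section{Introduction}

\punct{The tree $\T$ and its spheromorphisms.}
Let $\T$ be the tree in which every vertex has countably infinite valence. We write $V$ for its set of vertices and $E$ for its set of edges, an edge being a two-element subset of $V$. Subtrees are identified with their sets of vertices. Deleting an edge leaves two {\it branches}, and the ends of the edge are their {\it roots}. All branches are isomorphic as rooted trees.

A {\it spheromorphism} is an isomorphism between two forests, each obtained from $\T$ by deleting finitely many edges. Equivalently, it is a permutation $g$ of $V$ such that
$$
\text{the symmetric difference $E\sd g^{-1}E$ is finite;}
$$
for the two forests one can take $E\cap g^{-1}E$ and $gE\cap E$. We set
$$
G:=\Hie(\T),\qquad K:=\Aut(\T),
$$
where $\Hie(\T)$ is the group of all spheromorphisms. The subgroup $K$ carries the topology of pointwise convergence on $V$ and is open in $G$. The letters $I$, $J$, $L$ always stand for nonempty finite subtrees, and $K(J)\subset K$ is the pointwise stabilizer of $J$.

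\punct{The train.}\label{ss:train}
Let $\rho$ be a unitary representation of $G$ in a complex Hilbert space $H$. Let $H(J)$ be the subspace of $K(J)$-fixed vectors and $P(J)$ the orthogonal projection onto it. The operator
$$
\wt\rho_{I,J}(\frg):=P(I)\rho(g)\bigr|_{H(J)}:\ H(J)\to H(I)
$$
is determined by the double coset $\frg=K(I)gK(J)$.

The main theorem of Neretin's paper \cite{N} has two parts. First, double cosets are enumerated by certain finite colored graphs (bi-trees), and gluing of these graphs defines an associative product
$$
\odot:\ K(I)\backslash G/K(J)\ \times\ K(J)\backslash G/K(L)\ \longrightarrow\ K(I)\backslash G/K(L).
$$
The resulting category is called the {\it train} of $G$. Second, $\wt\rho$ is a representation of the train:
$$
\wt\rho_{I,J}(\frg_1)\,\wt\rho_{J,L}(\frg_2)=\wt\rho_{I,L}(\frg_1\odot\frg_2).
$$
We prove both parts in Sections 2--3 (Proposition \ref{pr:cosets} and Theorem \ref{th:multi}).

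In \cite{N} the combinatorial step is an analysis of the bi-tree of an arbitrary product $g_1g_2$. The analytic step rests on Lieberman's theorem \cite{Lie} about representations of the infinite symmetric group, on representations of its iterated wreath products, and on a theorem about weak limits. We avoid all of these. We regard a spheromorphism as two trees, $E$ and $g^{-1}E$, on one set of vertices, and this makes the gluing rule a direct computation. We then approximate $P(J)$, on a given vector, by a finite average over $K(J)$. One further element of $K(J)$ puts all terms of the average in general position, and after that they are all equal.

\punct{Sphericity and the Thompson group.}
Two other theorems of \cite{N} are treated in Sections 4 and 5. These sections are independent of each other and of Sections 2--3.

Theorem \ref{th:spher} says that $K$-fixed vectors of an irreducible unitary representation of $G$ form a space of dimension at most one. The proof in \cite{N} uses Olshanski's classification \cite{Ols} of unitary representations of $K$. We use only the mean ergodic theorem for one translation of $\T$.

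Theorem \ref{th:thompson} says that the Thompson group acts by spheromorphisms of the tree of continued fractions. In \cite{N} this is done by comparing two algebras of sets and examining generators of $\PGL_2(\Z)$ case by case. We observe that the edges of this tree are Farey arcs, so that the action can be seen directly.

\punct{Earlier work.}
The three theorems, the notion of a bi-tree, the gluing rule, and the statement of Lemma \ref{l:position} are due to Neretin \cite{N}. The action of $G$ on pairs of vertices also appears there (Subsect.~2.6), as a way to construct the topology. Multiplication of double cosets by moving representatives apart goes back to Ismagilov \cite{Ism} and Olshanski \cite{Ols}, \cite{Ols2}; see the book \cite{Nbook}.

Lemma \ref{l:AB} is the classical argument of Alaoglu and Birkhoff \cite{AB}. It is a familiar tool for permutation groups, see Tsankov \cite{Tsa}, and for related results on projections onto fixed vectors see Barritault, Jahel and Joseph \cite{BJJ}. In Section 4, the use of commuting representatives with disjoint supports is taken from Neretin's treatment \cite{N2} of locally finite trees, where it is combined with the Howe--Moore property. Our substitute for that property, Lemma \ref{l:mautner}, is an instance of the Mautner phenomenon \cite{Mau}; for its use with groups acting on trees, see \cite{Cio}.

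\section{Preliminary remarks}

\punct{Bi-trees and their cores.}
For a set $B$ of pairs and a set $C$ of vertices, $B|_C$ denotes the set of pairs from $B$ contained in $C$. An {\it $(I,J)$-bi-tree} $\Gamma=(X,B,R;\imath,\jmath)$ consists of

\sm

$\bullet$ two trees $(X,B)$ and $(X,R)$ with the same vertices, such that $B\sd R$ is finite;

\sm

$\bullet$ embeddings of trees $\imath:I\to(X,R)$ and $\jmath:J\to(X,B)$.

\sm

Edges in $B\cap R$ are {\it black}, those in $B\setminus R$ are {\it blue}, and those in $R\setminus B$ are {\it red}. Vertices in $\imath(I)\cup\jmath(J)$ are {\it marked}. A vertex is {\it essential} if it is marked or is an end of a non-black edge. There are finitely many essential vertices.

\begin{lemma}\label{l:core}
Let $C\subset X$ contain all essential vertices and be connected in one of the two trees. Then it is connected in the other. Moreover, $\Gamma$ is obtained from its restriction to $C$ by attaching black trees, each by a single black edge.
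\end{lemma}

{\sc Proof.} Suppose $C$ is connected in $(X,B)$. Then each $B$-component of $X\setminus C$ is joined to $C$ by exactly one edge of $B$. All edges not contained in $C$ are black, so the same description holds for $R$. Hence a simple $R$-path between two vertices of $C$ cannot leave $C$. The other case is symmetric.
\hfill$\square$

\sm

Thus the essential vertices span the same finite set in both trees. The restriction of $\Gamma$ to this set is the {\it core} of $\Gamma$. Restricting $\Gamma$ to a set $C$ as in the lemma does not change the core. We call $\Gamma$ {\it reduced} if it equals its core.

A vertex is {\it terminal} if it lies in exactly one edge of $B\cup R$; this edge belongs to both trees, so it is black. By the lemma, the core of a finite bi-tree is obtained by deleting unmarked terminal vertices one at a time. So reduced bi-trees are the finite ones whose terminal vertices are all marked.\footnote{These are the bi-trees of \cite[Subsect.~4.1]{N}. We order $I$ and $J$ as in the double coset $K(I)gK(J)$.}

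\punct{Double cosets.}
To $g\in G$ we assign the infinite $(I,J)$-bi-tree
$$
\wh\Gamma_{I,J}(g):=\bigl(V,\ E,\ g^{-1}E;\ g^{-1}|_I,\ \id_J\bigr),
$$
and we denote its core by $\Gamma_{I,J}(g)$.

\begin{proposition}\label{pr:cosets}
The map $g\mapsto\Gamma_{I,J}(g)$ induces a bijection from $K(I)\backslash G/K(J)$ to the set of isomorphism classes of reduced $(I,J)$-bi-trees.
\end{proposition}

{\sc Proof.} By definition, a permutation $k$ of $V$ is an isomorphism $\wh\Gamma_{I,J}(g)\to\wh\Gamma_{I,J}(g')$ exactly when $k\in K(J)$ and $g'kg^{-1}\in K(I)$. So these bi-trees are isomorphic if and only if $g$ and $g'$ lie in one double coset. By Lemma \ref{l:core}, $\wh\Gamma_{I,J}(g)$ is recovered from its core by attaching countably many black copies of $\T$ to each vertex. Hence the map is well defined and injective on double cosets.

Attach such copies to an arbitrary reduced bi-tree. In the resulting bi-tree $(X,B,R;\imath,\jmath)$ both trees are isomorphic to $\T$. Isomorphisms between finite subtrees of $\T$ extend to automorphisms, so there are isomorphisms $p:(X,B)\to\T$ and $q:(X,R)\to\T$ with $p\jmath=\id_J$ and $q\imath=\id_I$. Then $g=qp^{-1}$ lies in $G$, and $p$ identifies our bi-tree with $\wh\Gamma_{I,J}(g)$.
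\hfill$\square$

\section{The train of $\Hie(\T)$}

\punct{Gluing of bi-trees.}
Let $\Delta$ be a finite $(I,J)$-bi-tree and $\Gamma$ a finite $(J,L)$-bi-tree. Let $X$ be the union of their sets of vertices, with the two copies of $J$ identified. Keep the marks $I$ from $\Delta$ and $L$ from $\Gamma$, and put
\begin{equation}\label{eq:glue}
B:=B_\Gamma\cup\bigl(B_\Delta\setminus E|_J\bigr),\qquad
R:=R_\Delta\cup\bigl(R_\Gamma\setminus E|_J\bigr).
\end{equation}
Each component of the forest $B_\Delta\setminus E|_J$ contains exactly one vertex of $J$, so $(X,B)$ is the tree $B_\Gamma$ with some trees attached. The same applies to $R$. We obtain an $(I,L)$-bi-tree $\Delta*\Gamma$, and we let $\Delta\diamond\Gamma$ be its core.

\sm

{\sc Remark.} These are the recoloring rules of \cite[Subsects.~4.2, 4.4]{N}. An edge of $J$ that is ($\Delta$-blue, $\Gamma$-black) becomes blue, one that is ($\Delta$-black, $\Gamma$-red) becomes red, and one that is ($\Delta$-blue, $\Gamma$-red) disappears. A $\Delta$-red edge and a $\Gamma$-blue edge with the same ends merge into a black edge. All other edges keep their colors.
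\hfill$\boxtimes$

\sm

If sets of edges are written as formal sums, (\ref{eq:glue}) becomes
$$
B=B_\Delta+B_\Gamma-E|_J,\qquad R=R_\Delta+R_\Gamma-E|_J,
$$
so $*$ is associative. An unmarked terminal vertex of a factor remains unmarked and terminal after gluing. Hence replacing a factor by its core does not change the core of the result, and $\diamond$ is associative too. The black tree $J$ serves as a unit.

By Proposition \ref{pr:cosets}, $\diamond$ defines a product $\odot$ of double cosets. This gives the train: its objects are nonempty finite subtrees, and its set of morphisms $J\to I$ is $K(I)\backslash G/K(J)$.

\begin{theorem}\label{th:multi}
For every unitary representation $\rho$ of $G$ and all $\frg_1\in K(I)\backslash G/K(J)$, $\frg_2\in K(J)\backslash G/K(L)$,
$$
\wt\rho_{I,J}(\frg_1)\,\wt\rho_{J,L}(\frg_2)=\wt\rho_{I,L}(\frg_1\odot\frg_2).
$$
\end{theorem}

\punct{Two lemmas.}
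Fix representatives $g_1\in\frg_1$ and $g_2\in\frg_2$. Let $C$ be the set of vertices of $\Delta:=\Gamma_{I,J}(g_1)$. Let $A$ be the $g_2$-image of the set of vertices of $\Gamma:=\Gamma_{J,L}(g_2)$. Both $C$ and $A$ are finite subtrees of $\T$ containing $J$.

\begin{lemma}\label{l:position}
If $k\in K(J)$ and $C\cap kA=J$, then $g_1kg_2\in\frg_1\odot\frg_2$.
\end{lemma}

{\sc Proof.} Replacing $g_2$ by $kg_2$ preserves $\frg_2$ and replaces $A$ by $kA$, so we may take $k=1$. Transport the infinite bi-trees of $g_2$ and $g_1g_2$ by the map $g_2$. We get
\begin{align*}
\wh\Gamma_{I,J}(g_1)&=(V,\ E,\ g_1^{-1}E;\ g_1^{-1}|_I,\ \id_J),&&\text{with core $\Delta$ on $C$},\\
\wh\Gamma_{J,L}(g_2)&\simeq(V,\ g_2E,\ E;\ \id_J,\ g_2|_L),&&\text{with core $\Gamma$ on $A$},\\
\wh\Gamma_{I,L}(g_1g_2)&\simeq(V,\ g_2E,\ g_1^{-1}E;\ g_1^{-1}|_I,\ g_2|_L).
\end{align*}
The set $X=A\cup C$ is a subtree of $\T$, and $E|_X=E|_A\cup E|_C$. The set $g_2E$ differs from $E$ only inside $A$, and $g_1^{-1}E$ differs from $E$ only inside $C$. Since $A\cap C=J$, it follows that
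$$
(g_2E)|_X=(g_2E)|_A\cup\bigl(E|_C\setminus E|_J\bigr),\qquad
(g_1^{-1}E)|_X=(g_1^{-1}E)|_C\cup\bigl(E|_A\setminus E|_J\bigr).
$$
This is (\ref{eq:glue}). So the restriction of the third bi-tree to $X$ is $\Delta*\Gamma$; in particular, it is connected. All essential vertices of the third bi-tree lie in $X$. Therefore its core is $\Delta\diamond\Gamma$.
\hfill$\square$

\begin{lemma}\label{l:AB}
Let a group $M$ act by unitary operators in a Hilbert space, and let $P$ be the orthogonal projection onto the fixed vectors. Then for every vector $\eta$ the closed convex hull of $M\eta$ contains $P\eta$.
\end{lemma}

{\sc Proof.} The hull has a unique shortest vector $\zeta$. The hull is $M$-invariant, so $\zeta$ is fixed. The projection $P$ takes the value $P\eta$ on the orbit, hence on the whole hull. Thus $\zeta=P\zeta=P\eta$.
\hfill$\square$

\punct{Proof of Theorem \ref{th:multi}.}
Let $\xi\in H(L)$ and $\epsilon>0$. By Lemma \ref{l:AB}, there are $k_1,\dots,k_n\in K(J)$ and numbers $c_i\ge0$ with $\sum c_i=1$ such that
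\begin{equation}\label{eq:eps}
\Bigl\|\sum_i c_i\,\rho(k_ig_2)\xi-P(J)\rho(g_2)\xi\Bigr\|<\epsilon .
\end{equation}
Infinitely many branches disjoint from $J$ are attached to each vertex of $J$, and $K(J)$ permutes them arbitrarily. The finite sets $C$ and $\bigcup k_iA$ meet only finitely many of these branches. So there is $h\in K(J)$ with
$$
C\cap hk_iA=J\qquad\text{for all $i$.}
$$
By Lemma \ref{l:position}, all the elements $g_1hk_ig_2$ lie in $\frg_1\odot\frg_2$. Apply the contraction $P(I)\rho(g_1h)$ to the vector in (\ref{eq:eps}). Since $\rho(h)P(J)=P(J)$, we get
$$
\bigl\|\wt\rho_{I,L}(\frg_1\odot\frg_2)\xi-\wt\rho_{I,J}(\frg_1)\,\wt\rho_{J,L}(\frg_2)\xi\bigr\|<\epsilon .
$$
As $\epsilon$ is arbitrary, the theorem follows.
\hfill$\square$

\sm

{\sc Remark.} Continuity of $\rho$ was not used.
\hfill$\boxtimes$

\section{Sphericity}

\punct{The statement.}
Let $\rho$ be a strongly continuous unitary representation of $G$ in $H$. Let $H^K$ be the subspace of $K$-fixed vectors and $P$ the orthogonal projection onto it.

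\begin{theorem}\label{th:spher}
If $\rho$ is irreducible, then $\dim H^K\le1$.
\end{theorem}

Fix a two-sided path $\dots,v_{-1},v_0,v_1,\dots$ in $\T$ and $t\in K$ with $tv_n=v_{n+1}$ for all $n$. The edge $\{v_0,v_1\}$ separates two branches $U_-\ni v_0$ and $U_+\ni v_1$, and $tU_+\subset U_+$.

\punct{Two lemmas.}

\begin{lemma}\label{l:mautner}
A vector $\xi$ fixed by $t$ is fixed by $K$.
\end{lemma}

{\sc Proof.} Let $M\subset K$ be the stabilizer of $\xi$. Suppose $k\in K$ is the identity on $U_\pm$. Then $t^{-n}kt^n$ is the identity on $t^{-n}U_\pm$, so it tends to $1$ as $n\to\pm\infty$. Hence
$$
\|\rho(k)\xi-\xi\|=\|\rho(t^{-n}kt^n)\xi-\xi\|\to0,
$$
and $k\in M$. Every element of $K(\{v_0,v_1\})$ is a product of two such $k$. So $M$ contains $K(\{v_0,v_1\})$ and its $t^{-1}$-conjugate $K(\{v_{-1},v_0\})$. These two groups generate a group that fixes $v_0$ and is transitive on its neighbors. As $t\in M$ moves $v_0$ to a neighbor, $M$ is transitive on vertices, and then on oriented edges. Since $M$ contains the whole stabilizer of one oriented edge, $M=K$.
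\hfill$\square$

\sm

Von Neumann's mean ergodic theorem \cite[Theorem II.11]{RS} states that the averages of the powers of a unitary operator converge strongly to the projection onto its fixed vectors. By the lemma, we have the strong limits
\begin{equation}\label{eq:mean}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\rho(t^{n})
=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\rho(t^{-n})=P.
\end{equation}

\begin{lemma}\label{l:support}
Every double coset $KgK$ contains an element supported in $U_+$ and an element supported in $U_-$.
\end{lemma}

{\sc Proof.} Take a branch $U$ that meets no pair from the finite set $E\sd g^{-1}E$. Then $gU$ is a branch, and $g:U\to gU$ is an isomorphism of rooted trees. Any rooted isomorphism between branches extends to an element of $K$, because the complementary branches are isomorphic. Choose $k_2\in K$ with $k_2U_\mp=U$, and $k_1\in K$ that agrees with $gk_2$ on $U_\mp$. Then $k_1^{-1}gk_2$ is supported in $U_\pm$.
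\hfill$\square$

\punct{Proof of Theorem \ref{th:spher}.}
We first show that any two operators $P\rho(a)P$ and $P\rho(b)P$ commute. They depend only on $KaK$ and $KbK$, so we may assume that $a$ is supported in $U_-$ and $b$ in $U_+$. For $n\ge1$ the element $t^nbt^{-n}$ is supported in $U_+$ and therefore commutes with $a$. Since $P\rho(t)=\rho(t)P=P$, this gives
$$
P\rho(a)\,\rho(t^n)\,\rho(b)P=P\rho(b)\,\rho(t^{-n})\,\rho(a)P.
$$
Averaging over $n$ and using (\ref{eq:mean}), we obtain $P\rho(a)P\rho(b)P=P\rho(b)P\rho(a)P$.

Let $\rho$ be irreducible and $0\ne\xi\in H^K$. The vectors $\rho(g)\xi$ span a dense subspace of $H$, so the vectors $P\rho(g)P\xi$ span a dense subspace of $H^K$. Thus the operators $P\rho(g)P$ act irreducibly in $H^K$. They commute and form a family closed under adjoints, so they are scalar by Schur's lemma. Hence $\dim H^K=1$.
\hfill$\square$

\section{Continued fractions and the Thompson group}

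\punct{The correspondence $\Xi$.}
The boundary $\partial\T$ is the set of one-sided infinite paths in $\T$, two paths being identified if they have a common tail. A spheromorphism sends a tail of each such path to a path, and so acts on $\partial\T$.

Consider the tree whose vertices are the words $s=(s_1,\dots,s_k)$, $k\ge0$, in positive integers, with $s$ joined to each word $(s,m)$. The four maps $\epsilon(x)=\pm x$, $\pm1/x$ send $[0,1]$ to four arcs of $\R\P^1$, which we call {\it quarters}. Take one copy of the tree for each $\epsilon$, and connect the four empty words by three edges into a single tree. We take this tree as $\T$. The bijection $\Xi:\R\setminus\Q\to\partial\T$ of \cite{N} sends $\epsilon([0;s_1,s_2,\dots])$ to the path $(s_1)$, $(s_1,s_2),\dots$ in the $\epsilon$-th copy.

The {\it Thompson group} consists of the piecewise $\PSL_2(\Z)$ homeomorphisms of $\R\P^1$ with finitely many break points, all rational (the point $\infty$ counts as rational).

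\begin{theorem}\label{th:thompson}
Let $g$ be a piecewise $\PGL_2(\Z)$ homeomorphism of $\R\P^1$ with finitely many break points, all rational. Then $\Xi g\,\Xi^{-1}$ is induced by a spheromorphism. In particular, $\Xi$ embeds the Thompson group in $\Hie(\T)$.
\end{theorem}

\punct{Farey arcs.}
A {\it Farey arc} is an image of $[0,1]$ under $\PGL_2(\Z)$. Those contained in $[0,1]$ are the segments $[p/q,p'/q']$ with $q,q'>0$ and $p'q-pq'=1$. We need two classical facts about them, see \cite[Sect.~4.5]{GKP}.

\sm

a) Each of them is obtained from $[0,1]$ by repeated subdivision at the mediant $(p+p')/(q+q')$. (If, say, $q<q'$, the segment is one of the two parts of $[p/q,(p'-p)/(q'-q)]$; use induction on $q+q'$.)

\sm

b) A fraction strictly inside such a segment has denominator at least $q+q'$. Hence each rational point is interior to only finitely many Farey arcs contained in quarters.

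\sm

Each rational point $r\in\R\P^1$ has two {\it sides}, $r^+$ (right) and $r^-$ (left). An arc with rational ends determines a pair of {\it inner} sides; for $[0,1]$ they are $0^+$ and $1^-$.

\begin{lemma}\label{l:farey}
One can identify $V$ with the set of all sides so that the edges, except the three added ones, are exactly the pairs of inner sides of Farey arcs contained in quarters. The vertices of a path representing $\Xi(x)$ converge to $x$ in $\R\P^1$.
\end{lemma}

{\sc Proof.} We treat the quarter $[0,1]$; the others are obtained by applying $\epsilon$. Put $\phi_s(x)=[0;s_1,\dots,s_{k-1},s_k+x]$ and $\phi_\varnothing(x)=x$. Identify the word $s$ with $\phi_s(0^+)$. This is the right side of $[0;s_1,\dots,s_k]$ for even $k$ and its left side for odd $k$. A rational number in $(0,1)$ has exactly two expansions, whose lengths differ by one. The numbers $0$ and $1$ have only the expansions $\varnothing$ and $(1)$. So we get $0^+$, $1^-$, and both sides of each interior rational point, each exactly once.

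Since $\phi_{(s,m)}(x)=\phi_s\bigl(\frac1{m+x}\bigr)$, the edge from $s$ to $(s,m)$ is the pair of inner sides of the Farey arc $\phi_s\bigl[0,\frac1m\bigr]$. The mediant divides this arc into
$$
\phi_s\bigl[0,\tfrac1{m+1}\bigr]\qquad\text{and}\qquad
\phi_s\bigl[\tfrac1{m+1},\tfrac1m\bigr]=\phi_{(s,m)}[0,1],
$$
which are arcs of the same form. By a), all Farey arcs in $[0,1]$ occur. The last assertion is the convergence of continued fractions.
\hfill$\square$

\punct{Proof of Theorem \ref{th:thompson}.}
The homeomorphism $g$ permutes the rational points and their sides, so it acts on $V$. Let $F$ be the finite set formed by its break points and the $g$-preimages of $0,\pm1,\infty$. By b), all but finitely many Farey arcs contained in quarters have no point of $F$ in their interior. The image of such an arc is again a Farey arc contained in a quarter. So $gE\setminus E$ is finite. The same holds for $g^{-1}$, hence $g$ acts on $V$ as a spheromorphism. It sends a tail of a path converging to $x$ to a path converging to $g(x)$, so its action on $\partial\T$ is $\Xi g\,\Xi^{-1}$.
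\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AB}
Alaoglu L., Birkhoff G. {\it General ergodic theorems.} Ann. of Math. 41 (1940), 293--309.

\bibitem{BJJ}
Barritault R., Jahel C., Joseph M. {\it Unitary representations of the isometry groups of Urysohn spaces.} Preprint, arXiv:2410.01725.

\bibitem{Cio}
Ciobotaru C. {\it A unified proof of the Howe--Moore property.} J. Lie Theory 25 (2015), 65--89.

\bibitem{GKP}
Graham R. L., Knuth D. E., Patashnik O. {\it Concrete mathematics.} 2nd ed., Addison-Wesley, 1994.

\bibitem{Ism}
Ismagilov R. S. {\it Elementary spherical functions on the group $\mathrm{SL}(2,P)$ over a field $P$, which is not locally compact, with respect to the subgroup of matrices with integral elements.} Math. USSR-Izv. 1 (1967), no. 2, 349--380.

\bibitem{Lie}
Lieberman A. {\it The structure of certain unitary representations of infinite symmetric groups.} Trans. Amer. Math. Soc. 164 (1972), 189--198.

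\bibitem{Mau}
Mautner F. I. {\it Geodesic flows on symmetric Riemann spaces.} Ann. of Math. 65 (1957), 416--431.

\bibitem{Nbook}
Neretin Yu. A. {\it Categories of symmetries and infinite-dimensional groups.} Oxford University Press, 1996.

\bibitem{N}
Neretin Yu. A. {\it On the group of spheromorphisms of a homogeneous non-locally finite tree.} Izv. Math. 84 (2020), no. 6, 1161--1191. Subsections are cited by arXiv:1909.09854.

\bibitem{N2}
Neretin Yu. A. {\it On spherical unitary representations of groups of spheromorphisms of Bruhat--Tits trees.} Groups Geom. Dyn. 15 (2021), 801--824.

\bibitem{Ols}
Olshanski G. I. {\it New ``large'' groups of type I.} J. Soviet Math. 18 (1982), no. 1, 22--39.

\bibitem{Ols2}
Olshanski G. I. {\it Unitary representations of $(G,K)$-pairs that are connected with the infinite symmetric group $S(\infty)$.} Leningrad Math. J. 1 (1990), no. 4, 983--1014.

\bibitem{RS}
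Reed M., Simon B. {\it Methods of modern mathematical physics. I: Functional analysis.} Academic Press, 1972.

\bibitem{Tsa}
Tsankov T. {\it Unitary representations of oligomorphic groups.} Geom. Funct. Anal. 22 (2012), 528--555.

\end{thebibliography}

\end{document}
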